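# Exact tilting along curves on surfaces: a classification, and counterexamples to a conjecture of Kalck and Karmazyn

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hille and Ploog attached an exact tilting bundle to every chain of rational curves of self-intersection at most −2 on a surface with $p_g=q=0$. We determine all connected curves that admit such a bundle. They are the curves that blow down to such a chain or to a point. For a chain with arbitrary self-intersections, the Hille–Ploog category has an exact tilting generator if and only if the chain is negative definite. On any surface, configurations of (−2)-curves of type D or E are impossible. As an application, we find infinitely many nonabelian quotient surface singularities whose singularity category is that of a finite-dimensional local algebra. This disproves a conjecture of Kalck and Karmazyn.

## 1. Introduction

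The ground field $k$ is algebraically closed. Surfaces are smooth, connected and projective unless stated otherwise, and curves are reduced. We write $\langle-\rangle$ for the thick subcategory generated by a set of objects.

A *chain* is a union of smooth rational curves $C_1,\dots,C_t$ with $C_i\cdot C_{i+1}=1$ and no other intersections. It is a *Hirzebruch–Jung chain* if all $C_i^2\le-2$. For a chain $C$ on a surface $X$ with $\mathcal O_X$ exceptional, put
$$\mathcal E_C=\langle \mathcal O(-C_1-\dots-C_t),\dots,\mathcal O(-C_1),\mathcal O\rangle\subset D^b(X).$$
These generators form an exceptional sequence, because $H^*(\mathcal O(-D))=0$ for every nonempty subchain $D$.

A coherent sheaf $T$ is *exact tilting* if $\operatorname{Ext}^{>0}(T,T)=0$ and $\operatorname{RHom}(T,-)$ restricts to an equivalence
$$\mathcal B_T:=\langle T\rangle\cap\operatorname{Coh}X\ \xrightarrow{\ \sim\ }\ \operatorname{mod}\operatorname{End}(T).$$
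This is the meaning of the term in the abstract and in Theorem B of [HP]. We call $T$ *adapted* to a curve $C$ if every torsion sheaf in $\mathcal B_T$ is supported in $C$, and every irreducible component of $C$ is the support of a sheaf in $\mathcal B_T$.

### Previous results

- Hille and Ploog [HP, Theorems B and 2.5] treat a Hirzebruch–Jung chain $C$ on a surface with $\mathcal O_X$ exceptional. They show that $\mathcal E_C$ is generated by an exact tilting bundle $T$. The simple objects of $\mathcal B_T$ are one line bundle on $X$ and one line bundle on each $C_i$, so $T$ is adapted to $C$. Karmazyn, Kuznetsov and Shinder [KKS] use twists of these categories for the same chains.
- Bodzenta and Bondal [BB, Theorem 5.8] treat a birational morphism $f$ of smooth surfaces. They show that $\{F\in\operatorname{Coh}X: Rf_*F=0\}$ is a highest weight category with derived category $\ker Rf_*$. In our terms, this gives a *torsion* exact tilting sheaf adapted to the exceptional locus.
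- Kalck and Karmazyn [KK] use [HP] to show that every complex cyclic quotient surface singularity has the singularity category of a finite-dimensional local algebra. They conjecture that this never happens for a nonabelian quotient singularity [KK, Conjecture 1.2].

### New results

Call a connected curve *of cyclic type* if it can be turned into a Hirzebruch–Jung chain or a point by successively contracting components that are (−1)-curves. Over $\mathbb C$, these are the exceptional curves of arbitrary, not necessarily minimal, resolutions of cyclic quotient singularities and of smooth points. Every finite tree is the dual graph of such a curve.

**Theorem A.** *Let $X$ be a surface with $\mathcal O_X$ exceptional, and let $C=C_1\cup\dots\cup C_t$ be any connected curve on $X$. The following are equivalent.*

1. *$C$ is of cyclic type.*
2. *There is an exact tilting vector bundle $T$ such that the simple objects of $\mathcal B_T$ are one line bundle on $X$ and one line bundle on each $C_i$, and $\langle T\rangle$ is generated by an exceptional sequence of $t+1$ line bundles $\mathcal O(D)$ with $D$ supported on $C$.*
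3. *Some exact tilting sheaf is adapted to $C$.*

*Moreover, on any surface, if an exact tilting sheaf is adapted to a possibly disconnected curve, then every connected component of that curve is of cyclic type.*

Condition (3) places no restriction on the number, the ranks or the torsion subsheaves of the simple objects of positive rank.

For chains we obtain the sharp form of the Hille–Ploog theorem.

**Theorem B.** *Let $\mathcal O_X$ be exceptional, and let $C$ be a chain with arbitrary self-intersections. Then $\mathcal E_C$ is generated by an exact tilting sheaf if and only if $(C_i\cdot C_j)$ is negative definite. In that case it is generated by an exact tilting bundle.*

For (−2)-curves the obstruction needs no adaptedness hypothesis.

**Theorem C.** *Let $T$ be any exact tilting sheaf on any surface. The (−2)-curves that are supports of sheaves in $\mathcal B_T$ form a disjoint union of chains.*

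For a noetherian ring $R$, write $D_{sg}(R)=D^b(\operatorname{mod}R)/\operatorname{Perf}R$.

**Theorem D.** *Let $k=\mathbb C$.*

1. *If $R$ is the complete local ring of a sandwiched surface singularity, then $D_{sg}(R)\simeq D_{sg}(A)$ for a finite-dimensional algebra $A$.*
2. *Let $p,q,r\ge2$ satisfy $\gcd(p,q)=1$ and $\frac1p+\frac1q+\frac1r>1$. There are a finite nonabelian group $\Gamma\subset GL_2(\mathbb C)$ without pseudo-reflections and a local algebra $A$ of dimension $pq+r$ such that*
$$D_{sg}(\mathbb C[[x,y]]^\Gamma)\simeq D_{sg}(A).$$

*In particular, Conjecture 1.2 of [KK] is false.*

The existence half of Theorem A comes from a blow-up construction (§3). The main work is the converse (§§4–5), where we remove simple objects one at a time and follow their Yoneda products. We reprove the case treated in [HP] and do not use the general statements of [HP, §1]. The remark in §6 explains why.

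## 2. Complete semibricks

A *semibrick* is a finite set $\Sigma$ of coherent sheaves with $\operatorname{End}(S)=k$ and $\operatorname{Hom}(S,S')=0$ for distinct $S,S'\in\Sigma$. Let $\operatorname{Filt}\Sigma$ be the category of sheaves having a finite filtration with factors in $\Sigma$. By Ringel's simplification [Ri, §1.2], it is closed under kernels, cokernels and extensions, and its simple objects are the members of $\Sigma$.

A *cover* of $S\in\Sigma$ is a sheaf $P_S\in\operatorname{Filt}\Sigma$ with
$$\operatorname{RHom}(P_S,S)=k,\qquad \operatorname{RHom}(P_S,S')=0\quad\text{for }S'\in\Sigma\setminus\{S\}.$$
We call $\Sigma$ *complete* if every member has a cover.

**Lemma 1.** *If $\Sigma$ is complete, then $T=\bigoplus P_S$ is exact tilting, $\langle T\rangle=\langle\Sigma\rangle$, and $\mathcal B_T=\operatorname{Filt}\Sigma$. Ext groups in $\mathcal B_T$ agree with those on $X$, so $\mathcal B_T$ has global dimension at most 2.*

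*Conversely, if $T$ is exact tilting, then the simple objects of $\mathcal B_T$ form a complete semibrick $\Sigma$ with $\mathcal B_T=\operatorname{Filt}\Sigma$.*

*Proof.* Put $\mathcal B=\operatorname{Filt}\Sigma$. By induction on length, $\operatorname{Ext}^{>0}_X(T,M)=0$ for all $M\in\mathcal B$. Hence $T$ is a projective generator of $\mathcal B$, and $\operatorname{Hom}(T,-)$ identifies $\mathcal B$ with $\operatorname{mod}\operatorname{End}(T)$.

Projective resolutions in $\mathcal B$ compute Ext both in $\mathcal B$ and on $X$. So the global dimension is at most 2, and $D^b(\mathcal B)\to\langle T\rangle$ is an equivalence. Since $\mathcal B\subset\operatorname{Coh}X$ is exact, the cohomology sheaves of any object of $\langle T\rangle$ lie in $\mathcal B$. Thus $\mathcal B_T=\mathcal B$.

Conversely, let $T$ be exact tilting. The functor $\operatorname{RHom}(T,-)$ is fully faithful on $\langle T\rangle$. A short exact sequence of modules therefore corresponds to a triangle whose terms are sheaves, that is, to a short exact sequence of sheaves. So $\mathcal B_T=\operatorname{Filt}\Sigma$, and the indecomposable projective modules give the covers. ∎

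The next lemma is a variant of the universal extension construction used in [HP].

**Lemma 2.** *Let $\Sigma$ be a semibrick, $S\in\Sigma$ and $M\in\operatorname{Filt}\Sigma$. Suppose that for all $S'\in\Sigma$:*

- *$\dim\operatorname{Hom}(M,S')=\delta_{S,S'}$ and $\operatorname{Ext}^2(M,S')=0$;*
- *$S'$ has a cover whenever $\operatorname{Ext}^1(M,S')\neq0$.*

*Then $S$ has a cover that fits into an exact sequence*
$$0\to Q\to P_S\to M\to0,\qquad Q=\bigoplus_{S'}\operatorname{Ext}^1(M,S')^*\otimes P_{S'}.$$

*Proof.* The surjection $Q\to\overline Q=\bigoplus\operatorname{Ext}^1(M,S')^*\otimes S'$ has kernel in $\operatorname{Filt}\Sigma$, where $\operatorname{Ext}^2(M,-)$ vanishes. So the universal class in $\operatorname{Ext}^1(M,\overline Q)$ lifts to $\operatorname{Ext}^1(M,Q)$. For the resulting extension, every connecting map $\operatorname{Hom}(Q,S')\to\operatorname{Ext}^1(M,S')$ is bijective. The long exact sequences show that the middle term is a cover of $S$. ∎

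## 3. Existence

**Proposition 3** (Hille–Ploog). *Let $\mathcal O_X$ be exceptional and let $C$ be a Hirzebruch–Jung chain. Then*
$$S_1=\mathcal O_{C_1},\qquad S_i=\mathcal O_{C_i}(-1)\ \ (2\le i\le t),\qquad S_{t+1}=\mathcal O(-C_1-\dots-C_t)$$
*form a complete semibrick with locally free covers. It generates $\mathcal E_C$.*

*Proof.* Put $M_i=\mathcal O(-C_1-\dots-C_{i-1})$ for $1\le i\le t+1$. Then $S_i=M_i/M_{i+1}$ for $i\le t$, and $S_{t+1}=M_{t+1}$. So the $S_i$ generate $\mathcal E_C$, and each $M_i$ is filtered by them.

For $j\le t$ we have $\operatorname{RHom}(M_i,S_j)=R\Gamma(\mathbb P^1,\mathcal O(d))$, where
$$d=0\ \text{ if } j=i,\qquad d=-1\ \text{ if } j>i,\qquad d\le C_j^2+1\le-1\ \text{ if } j<i.$$
Also, $\operatorname{RHom}(M_i,S_{t+1})$ is $0$ for $i\le t$ and is $k$ for $i=t+1$.

Since $M_i$ surjects onto $S_i$, the $S_i$ form a semibrick. Moreover $\operatorname{Ext}^2(M_i,S_j)=0$ always, and $\operatorname{Ext}^1(M_i,S_j)=0$ for $j\ge i$. Lemma 2 with $M=M_i$ now gives locally free covers by induction on $i$. ∎

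Let $f\colon X\to Y$ be the blow-up of a point $y$ of a surface. Let $E$ be the exceptional curve and put $G=\mathcal O_E(-1)$. By Orlov's formula [O1], $G$ is exceptional, and $Lf^*$ is an equivalence from $D^b(Y)$ onto
$${}^\perp G=\{M:\operatorname{RHom}(M,G)=0\},$$
with inverse $Rf_*$.

For a vector bundle $S$ on $Y$, put $\tilde S=f^*S$. For a line bundle $S$ on a smooth irreducible curve $D\subset Y$, let $\tilde S$ be the same line bundle on the strict transform $\tilde D\cong D$. In both cases $Rf_*\tilde S=S$ and $Lf^*S=f^*S$. We have $f^*S=\tilde S$ unless $S$ lives on a curve through $y$. In that case $f^*D=\tilde D+E$ gives an exact sequence
$$0\to G\to f^*S\to\tilde S\to0.\tag{1}$$

**Proposition 4.** *Let $\Sigma$ be a complete semibrick on $Y$, possibly empty, consisting of vector bundles and line bundles on smooth irreducible curves. Then*
$$\tilde\Sigma=\{\tilde S:S\in\Sigma\}\cup\{G\}$$
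*is a complete semibrick that generates $\langle G,Lf^*\Sigma\rangle$. If $\Sigma$ contains a vector bundle and has locally free covers, then so does $\tilde\Sigma$.*

*Proof.* Since $f^*S\to\tilde S$ is surjective,
$$\operatorname{Hom}(\tilde S,\tilde S')\subset\operatorname{Hom}(f^*S,\tilde S')=\operatorname{Hom}(S,S'),\qquad \operatorname{Hom}(\tilde S,G)\subset\operatorname{Hom}(f^*S,G)=0.$$
Also $\operatorname{Hom}(G,\tilde S)=0$, because $\tilde S$ has no nonzero subsheaf supported in $E$. So $\tilde\Sigma$ is a semibrick. By (1), it generates the stated category.

By (1) and induction on length, $Lf^*$ maps $\operatorname{Filt}\Sigma$ into $\operatorname{Filt}\tilde\Sigma$. By adjunction, $Lf^*P_S$ is a cover of $\tilde S$.

The sheaf $G\otimes\omega_X=\mathcal O_E(-2)$ embeds in $G$, so
$$\operatorname{Ext}^2(G,\tilde S)=\operatorname{Hom}(\tilde S,\mathcal O_E(-2))^*=0.$$
As $G$ is exceptional, Lemma 2 applies with $M=G$. It gives a cover
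$$0\to f^*V\to P_G\to G\to0,\tag{2}$$
where $V$ is a direct sum of covers on $Y$. Thus $\tilde\Sigma$ is complete.

It remains to prove the last assertion. From $0\to\mathcal O\to\mathcal O(E)\to G\to0$ we get $\mathcal Ext^1(G,\mathcal O)=\mathcal O_E$. Hence $\operatorname{Ext}^1(G,f^*W)=W\otimes k(y)$ for every vector bundle $W$ on $Y$. The same holds over any open neighbourhood of $y$.

Taking $W\in\Sigma$ shows that (2) does not split, because $\operatorname{Ext}^1(P_G,f^*W)=0$. So the class of (2) is a nonzero vector of $V\otimes k(y)$. Extend it to a frame of $V$ on a neighbourhood $U$ of $y$. Over $f^{-1}(U)$ we then have $P_G\cong\mathcal O(E)\oplus\mathcal O^{\operatorname{rk}V-1}$. Away from $E$ we have $P_G\cong f^*V$. So $P_G$ is locally free. ∎

*Proof of (1)⇒(2)⇒(3) in Theorem A.* Contract $C$ to a Hirzebruch–Jung chain or a point. The structure sheaf of the resulting surface is again exceptional. Start with the semibrick of Proposition 3 in the first case, and with $\{\mathcal O\}$ in the second. Apply Proposition 4 at each blow-up, and then Lemma 1. This gives an exact tilting bundle with the required simple objects.

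If an exceptional sequence of line bundles $(L_0,\dots,L_s)$ generates $\langle\Sigma\rangle$, then
$$(f^*L_0,\ f^*L_0(E),\ f^*L_1,\dots,f^*L_s)$$
is exceptional and generates $\langle\tilde\Sigma\rangle$. This follows from $H^*(\mathcal O(-E))=0$ and $f^*L_0(E)/f^*L_0\cong G$. So (2) holds. The implication (2)⇒(3) is immediate. ∎

## 4. Removing a simple object

Let $\Sigma\neq\emptyset$ be a complete semibrick on any surface $X$, and put $\mathcal B=\operatorname{Filt}\Sigma$. Call $G\in\Sigma$ *removable* if $\operatorname{Ext}^2(S,G)=0$ for all $S\in\Sigma$. Equivalently, $G$ has injective dimension at most 1 in $\mathcal B$. We recall two standard facts about global dimension 2.

*Removable members exist.* Take $0\to N\to I\to G\to0$ with $I$ injective in $\mathcal B$ and $G$ simple. Then $\operatorname{Ext}^2(S,G)=\operatorname{Ext}^3(S,N)=0$.

*Removable members are exceptional.* Let $I$ be the injective hull of a removable $G$. Then $I/G$ is injective and shorter than $I$, so it does not contain $G$. Hence $\operatorname{Ext}^1(G,G)=0$.

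Fix a removable $G$. Let $\rho\colon D^b(X)\to{}^\perp G$ be the right adjoint of the inclusion. It is a triangulated functor with $\rho G=0$, and there are triangles
$$\rho M\to M\to\operatorname{RHom}(M,G)^*\otimes G.$$
For $S\in\Sigma\setminus\{G\}$, the complex $\operatorname{RHom}(S,G)$ is concentrated in degree 1. So $\rho S$ is a sheaf in $\mathcal B$, given by
$$0\to\operatorname{Ext}^1(S,G)^*\otimes G\to\rho S\to S\to0.\tag{3}$$

**Lemma 5.** *The set $\rho\Sigma=\{\rho S:S\in\Sigma\setminus\{G\}\}$ is a complete semibrick. For $S,S'\in\Sigma\setminus\{G\}$ there is an exact sequence*
$$0\to\operatorname{Ext}^1(S,S')\xrightarrow{\rho}\operatorname{Ext}^1(\rho S,\rho S')\to\operatorname{Ext}^1(S,G)\otimes\operatorname{Ext}^1(G,S')\to\operatorname{Ext}^2(S,S'),\tag{4}$$
*whose last map is the Yoneda product up to sign. Moreover,*
$$\chi(\rho S,\rho S')=\chi(S,S')+\dim\operatorname{Ext}^1(S,G)\cdot\chi(G,S').\tag{5}$$

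*Proof.* Adjunction gives $\operatorname{RHom}(\rho S,\rho S')=\operatorname{RHom}(\rho S,S')$. Apply $\operatorname{RHom}(-,S')$ to (3) and use $\operatorname{Hom}(G,S')=0$. This gives (4), (5) and $\operatorname{Hom}(\rho S,\rho S')=\operatorname{Hom}(S,S')$.

By induction on length, $\rho$ maps $\mathcal B$ into $\operatorname{Filt}\rho\Sigma$. For $S\ne G$ we have $P_S\in{}^\perp G$. Hence $P_S=\rho P_S$ lies in $\operatorname{Filt}\rho\Sigma$, and $\operatorname{RHom}(P_S,\rho S')=\operatorname{RHom}(P_S,S')$. So $P_S$ is a cover of $\rho S$. ∎

Iterating Lemma 5 shows that $\langle\Sigma\rangle$ is generated by an exceptional sequence. In particular, it is admissible.

Part (a) of the next lemma is a case of the no-loop theorem, which goes back to Lenzing [Le]. Part (b) is a companion statement for 2-cycles. Loops and 2-cycles are used as geometric obstructions in a different setting in [KKP].

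**Lemma 6.** *Let $\Sigma$ be a complete semibrick.*

*(a) $\operatorname{Ext}^1(S,S)=0$ for every $S\in\Sigma$.*

*(b) Let $S,S'\in\Sigma$ be distinct, and let $\alpha\in\operatorname{Ext}^1(S,S')$ and $\beta\in\operatorname{Ext}^1(S',S)$ be nonzero. Then $\beta\alpha\ne0$ or $\alpha\beta\ne0$.*

*Proof.* We use induction on $|\Sigma|$. Choose a removable $G$.

(a) We know this for $S=G$. Otherwise $\operatorname{Ext}^1(S,S)$ embeds in $\operatorname{Ext}^1(\rho S,\rho S)=0$.

(b) Suppose $G\notin\{S,S'\}$. By (4), $\rho\alpha$ and $\rho\beta$ are nonzero. By induction, $\rho(\beta\alpha)$ or $\rho(\alpha\beta)$ is nonzero.

Otherwise we may assume $G=S'$. By (a) for $\rho\Sigma$ and by (4), the product map
$$\operatorname{Ext}^1(S,G)\otimes\operatorname{Ext}^1(G,S)\to\operatorname{Ext}^2(S,S)$$
is injective. So $\beta\alpha\ne0$. ∎

## 5. The obstruction

For a sheaf $F$ with one-dimensional support, $c_1(F)$ is an effective divisor on that support. Riemann–Roch gives $\chi(F\otimes L)=\chi(F)+L\cdot c_1(F)$ for a line bundle $L$. It also gives $\chi(F,F')=-c_1(F)\cdot c_1(F')$ for torsion sheaves $F,F'$.

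**Lemma 7.** *Let $F$ be a torsion sheaf on a surface with $\operatorname{End}(F)=k$ and $\operatorname{Ext}^1(F,F)=0$.*

*(a) $F$ is pure of dimension one.*

*(b) If $K_X\cdot D\ge0$ for every component $D$ of its support, then $\operatorname{Ext}^2(F,F)\neq0$.*

*(c) If its support is an irreducible curve $D$, then $D\cong\mathbb P^1$, $D^2<0$, and $F$ is a line bundle on $D$.*

Part (b) is also a special case of a theorem of Pirozhkov [Pi].

*Proof.* (a) Suppose $F$ contains a skyscraper sheaf $k(x)$. Then some composite $F\twoheadrightarrow k(x)\hookrightarrow F$ is nonzero, hence invertible. So $F=k(x)$, which has self-extensions. This is a contradiction.

(b) Put $\mathcal A=\mathcal End(F)$. This is a pure sheaf with the same support as $F$. The local-to-global spectral sequence and Serre duality give
$$H^1(\mathcal A)\subset\operatorname{Ext}^1(F,F)=0,\qquad H^1(\mathcal A\otimes\omega_X)\subset\operatorname{Ext}^1(F,F\otimes\omega_X)=0.$$
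So $\chi(\mathcal A)=1$, and
$$\dim\operatorname{Ext}^2(F,F)=h^0(\mathcal A\otimes\omega_X)=\chi(\mathcal A\otimes\omega_X)=1+K_X\cdot c_1(\mathcal A).\tag{6}$$
This proves (b).

(c) Since $-c_1(F)^2=\chi(F,F)\ge1$, we have $D^2<0$. Let $\mathcal J=\mathcal I_D\mathcal A$. Then $\mathcal J(D)$ is a quotient of $\mathcal A$, so $H^1(\mathcal J(D))=0$. If $\mathcal J\ne0$, then $c_1(\mathcal J)$ is a positive multiple of $D$, and
$$\chi(\mathcal J)=\chi(\mathcal J(D))-D\cdot c_1(\mathcal J)>0.$$
A nonzero section of $\mathcal J$ would be a nonzero nilpotent endomorphism of $F$, which is impossible.

Hence $\mathcal J=0$, and $F$ is a torsion-free $\mathcal O_D$-module, say of rank $n$. Then $c_1(F)=nD$ and $c_1(\mathcal A)=n^2D$. By (6),
$$-n^2D^2=\chi(F,F)=2+n^2K_X\cdot D.$$
By adjunction this says $n^2(1-p_a(D))=1$. So $n=1$ and $p_a(D)=0$. ∎

We will use the following consequence of Lemmas 6(a) and 7, obtained by taking a composition factor.

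> (∗) If $\Sigma$ is complete and an irreducible curve $D$ is the support of a sheaf in $\operatorname{Filt}\Sigma$, then $D\cong\mathbb P^1$, $D^2<0$, and $\Sigma$ contains a line bundle on $D$.

The next proposition is the main step.

**Proposition 8.** *Let $\Sigma$ be a complete semibrick containing line bundles $S_1,\dots,S_t$ on distinct smooth rational curves $C_1,\dots,C_t$, with $b_i:=-C_i^2\ge2$. Assume one of the following:*

*(i) all $b_i=2$;*

*(ii) $\operatorname{Filt}\Sigma$ contains no exceptional torsion sheaf.*

*Then $\bigcup C_i$ is a disjoint union of chains.*

*Proof.* Put $\Sigma_0=\Sigma$. As long as $\Sigma_{n-1}\neq\emptyset$, choose a removable $G_n\in\Sigma_{n-1}$, with associated functor $\rho_n$, and put $\Sigma_n=\rho_n\Sigma_{n-1}$. Every $G_n$ is an exceptional sheaf in $\operatorname{Filt}\Sigma$.

Write $\Phi_n=\rho_n\cdots\rho_1$ and $S_i^n=\Phi_nS_i$, with $S_i^0=S_i$. Let $d(i)$ be the step at which the descendant of $S_i$ is removed. Thus $S_i^n\in\Sigma_n$ for $n<d(i)$, and $G_{d(i)}=S_i^{d(i)-1}$. The function $d$ is injective. By (4),
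$$\Phi_n\text{ is injective on }\operatorname{Ext}^1(S_i,S_j)\quad\text{for }n<\min(d(i),d(j)).\tag{7}$$

The sheaf $S_i$ is not exceptional, because $\chi(S_i,S_i)=b_i\ge2$. So it must change before it is removed. Let $c(i)<d(i)$ be the least $n$ with $\operatorname{Ext}^1(S_i^{n-1},G_n)\ne0$. By (3), $S_i^n\cong S_i$ for $n<c(i)$.

**Step 1.** *For $n=c(i)$, the sheaf $S_i^n$ is exceptional, $\dim\operatorname{Ext}^1(S_i,G_n)=1$, and $\chi(G_n,S_i)<0$.*

Let $a=\dim\operatorname{Ext}^1(S_i,G_n)\ge1$ and $r=\operatorname{rk}G_n$. Since $K_X\cdot C_i=b_i-2$, Serre duality gives
$$-a=\chi(S_i,G_n)=\chi(G_n,S_i\otimes\omega_X)=\chi(G_n,S_i)+r(b_i-2).$$
Under either hypothesis, $r(b_i-2)\ge b_i-2$. Therefore
$$\chi(G_n,S_i)\le-(a+b_i-2)<0.$$
By Lemma 6(a) and (5),
$$1+\dim\operatorname{Ext}^2(S_i^n,S_i^n)=\chi(S_i^n,S_i^n)\le b_i-a(a+b_i-2)\le1.$$
So equality holds throughout. This forces $a=1$ and $\operatorname{Ext}^2(S_i^n,S_i^n)=0$.

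**Step 2.** *The function $c$ is injective.*

Suppose $c(i)=c(j)=n$ with $i\neq j$. By (5) and Step 1,
$$\chi(S_i^n,S_j^n)=-C_i\cdot C_j+\chi(G_n,S_j)<0,$$
and likewise with $i$ and $j$ exchanged. So there are nonzero $\operatorname{Ext}^1$-classes in both directions between $S_i^n$ and $S_j^n$. Both products vanish, since both sheaves are exceptional. This contradicts Lemma 6(b) for $\Sigma_n$.

**Step 3.** *If $C_i$ meets $C_j$ and $c(i)<c(j)$, then $c(j)=d(i)$ and $C_i\cdot C_j=1$.*

Both $\operatorname{Ext}^1(S_i,S_j)$ and $\operatorname{Ext}^1(S_j,S_i)$ have dimension at least $C_i\cdot C_j>0$. Choose nonzero classes $\alpha$ and $\beta$ in them.

Suppose that $n:=c(j)<d(i)$. By (7), $\Phi_n\alpha$ and $\Phi_n\beta$ are nonzero. By Step 1, the class $\beta\alpha\in\operatorname{Ext}^2(S_i,S_i)$ is killed by $\Phi_{c(i)}$, and hence by $\Phi_n$. Also by Step 1, the class $\alpha\beta\in\operatorname{Ext}^2(S_j,S_j)$ is killed by $\Phi_n$. This contradicts Lemma 6(b) for $\Sigma_n$.

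So $m:=d(i)\le c(j)$. Then $S_j^{m-1}\cong S_j$ and $S_i^{m-1}=G_m$, and (7) gives an embedding
$$\operatorname{Ext}^1(S_j,S_i)\hookrightarrow\operatorname{Ext}^1(S_j,G_m).$$
The target is therefore nonzero, so $c(j)=m$. By Step 1 the target has dimension 1, so $C_i\cdot C_j=1$.

**Conclusion.** Orient each edge of the dual graph towards the vertex with the larger value of $c$. An arrow $i\to j$ satisfies $d(i)=c(j)$. Since $c$ and $d$ are injective, every vertex has at most one outgoing arrow and at most one incoming arrow. Since $c$ increases along arrows, there are no cycles. So the graph is a disjoint union of paths, and adjacent curves have intersection number 1. ∎

*Proof of Theorem C.* Combine Lemma 1, (∗) and Proposition 8(i). ∎

**Lemma 9.** *Let $f\colon X\to Y$ contract a (−1)-curve $E$, and let $\Sigma$ be a complete semibrick on $X$ containing $G=\mathcal O_E(-1)$. Then $\{f_*S:S\in\Sigma\setminus\{G\}\}$ is a complete semibrick on $Y$.*

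*Proof.* The sheaf $G\otimes\omega_X^{-1}=\mathcal O_E$ is a quotient of $G^{\oplus2}$. For $S\ne G$ this gives
$$\operatorname{Ext}^2(S,G)=\operatorname{Hom}(\mathcal O_E,S)^*=0.$$
Since $G$ is exceptional, it is removable. So $\rho\Sigma$ is a complete semibrick contained in ${}^\perp G$.

Let $M\in{}^\perp G$ be a sheaf. Then $M=Lf^*Rf_*M$, so $f^*R^1f_*M=\mathcal H^1(M)=0$. As $f$ is surjective, $R^1f_*M=0$.

Thus the equivalence $Rf_*\colon{}^\perp G\to D^b(Y)$ takes sheaves to sheaves. It therefore preserves filtrations and covers, and takes $\rho\Sigma$ to a complete semibrick. Finally, $Rf_*\rho S=Rf_*S$ by (3). ∎

*End of the proof of Theorem A.* We prove the last assertion of the theorem, which contains (3)⇒(1). Let $T$ be adapted to $C$, and let $\Sigma$ be the set of simple objects of $\mathcal B_T$. We use induction on the number of irreducible components of $C$. By (∗), every component is a smooth rational curve of negative self-intersection and carries a line bundle in $\Sigma$.

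Suppose no component is a (−1)-curve. Then $K_X\cdot C_i\ge0$ for all $i$. By adaptedness and Lemma 7(b), $\mathcal B_T$ contains no exceptional torsion sheaf. By Proposition 8(ii), $C$ is a disjoint union of Hirzebruch–Jung chains.

Now suppose a component $E$ is a (−1)-curve. After twisting by a power of $\mathcal O(E)$, we may assume $\mathcal O_E(-1)\in\Sigma$. Let $f\colon X\to Y$ contract $E$, and let $C'$ be the union of the images of the other components.

Lemma 9 gives a complete semibrick on $Y$. Its torsion members are supported in $f(C)$ and are pure of dimension one, so they are supported in $C'$. Every component of $C'$ is the support of one of them. The corresponding exact tilting sheaf is therefore adapted to $C'$. By induction, the connected components of $C'$ are of cyclic type. Hence so are those of $C$. ∎

## 6. Chains with arbitrary self-intersections

For any chain,
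$$\mathcal E_C=\langle\mathcal O_X,\ \mathcal O_{C_1},\ \mathcal O_{C_2}(-1),\dots,\mathcal O_{C_t}(-1)\rangle.\tag{8}$$

*Proof of Theorem B.* Suppose $\mathcal E_C=\langle T\rangle$ with $T$ exact tilting. Since $K_0(\mathcal E_C)=\mathbb Z^{t+1}$, the category $\mathcal B_T$ has $t+1$ simple objects. By (8) and (∗), there is a simple line bundle on each $C_i$. The remaining simple object has positive rank, because $\mathcal O_X\in\mathcal B_T$. So $T$ is adapted to $C$, and $C$ is of cyclic type by Theorem A.

Hirzebruch–Jung chains are negative definite, and a blow-up adds an orthogonal summand $(-1)$ to the intersection lattice. Hence $C$ is negative definite.

Conversely, let $C$ be negative definite. We show by induction on $t$ that $\mathcal E_C$ is generated by a complete semibrick with locally free covers, consisting of one line bundle on $X$ and one on each $C_i$. For $t=0$ take $\{\mathcal O_X\}$. If all $C_i^2\le-2$, use Proposition 3.

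Otherwise some $C_j$ is a (−1)-curve. Let $f$ contract it. The images of the other components form a negative definite chain $C'$. By induction and Proposition 4, the category
$$\mathcal F=\langle\mathcal O_{C_j}(-1),Lf^*\mathcal E_{C'}\rangle$$
is generated by a semibrick of the required kind.

If $j>1$, then (1) and (8) give $\mathcal F=\mathcal E_C$. If $j=1$, they give
$$\mathcal F=\langle\mathcal O_X,\ \mathcal O_{C_1}(-1),\ \mathcal O_{C_2},\ \mathcal O_{C_3}(-1),\dots,\mathcal O_{C_t}(-1)\rangle=\mathcal E_C\otimes\mathcal O(C_1),$$
and we twist back by $\mathcal O(-C_1)$. ∎

**Remark.** In the arXiv version of [HP], Remark 2.2 and Proposition 1.7 together would allow any chain with one (−1)-curve and all other self-intersections at most −2. Theorem B shows that this is too much.

The failure can be checked directly for the chain $(-2,-1,-2)$. If a line bundle $M\in\mathcal E_C$ restricts on $C_i$ to the generator in (8), then $M(-C_i)\in\mathcal E_C$. Starting from $\mathcal O$, this applies successively for $i=1,2,3,2$, and then repeats. Hence
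$$\mathcal O(-n(C_1+2C_2+C_3))\in\mathcal E_C\quad\text{for all }n\ge0,$$
so $\mathcal O$ does not have finite length in $\mathcal E_C\cap\operatorname{Coh}X$. The theorem of [HP] for Hirzebruch–Jung chains is unaffected, by Proposition 3.

## 7. Singularity categories

In this section $k=\mathbb C$. Let $Y$ be a normal projective surface with a rational singularity $y$. Let $\pi\colon X\to Y$ be a resolution that is an isomorphism away from $y$, with exceptional curves $C_i$ for $i\in I$. Put
$$R=\widehat{\mathcal O}_{Y,y},\qquad \widehat X=X\times_Y\operatorname{Spec}R,\qquad \mathcal K=\langle\mathcal O_{C_i}(-1):i\in I\rangle.$$
We use the following published results.

- **(F1)** $R\pi_*$ induces an equivalence $D^b(X)/\mathcal K\simeq D^b(Y)$, and ${}^\perp\mathcal K=L\pi^*\operatorname{Perf}Y$ [KKS, Theorem 2.12 and Lemma 2.5].
- **(F2)** Let $e$ be an idempotent of a finite-dimensional algebra $\Lambda$. The functor $M\mapsto Me$ identifies $D^b(\operatorname{mod}e\Lambda e)$ with the quotient of $D^b(\operatorname{mod}\Lambda)$ by the thick subcategory generated by the simple modules killed by $e$ [Mi, Theorem 3.2].
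- **(F3)** Pullback $D_{sg}(Y)\to D_{sg}(R)$ is fully faithful, and every object of the target is a summand of an object in the image [O2, §2].
- **(F4)** A triangulated functor with the two properties in (F3) is an equivalence if it is surjective on $K_0$ [Th, Theorem 2.1].
- **(F5)** Taking degrees on the $C_i$ embeds $\operatorname{Pic}\widehat X$ in $\mathbb Z^I$ [Li, Theorem 12.1].

The next proposition follows the strategy that [KK] and [KKS] use for chains.

**Proposition 10.** *Suppose a complete semibrick $\Sigma$ on $X$ contains all the sheaves $\mathcal O_{C_i}(-1)$. Let $P$ be the sum of the covers of the other members, and put $A=\operatorname{End}(P)$. Then $D_{sg}(A)\simeq D_{sg}(R)$.*

*Proof.* Put $\mathcal C=\langle\Sigma\rangle$ and $\mathcal P={}^\perp\mathcal K$. By (F1),
$$D_{sg}(Y)\simeq D^b(X)/\langle\mathcal K,\mathcal P\rangle.$$

The subcategory $\mathcal C$ is admissible, so $\mathcal C\simeq D^b(X)/{}^\perp\mathcal C$. Also ${}^\perp\mathcal C\subset\mathcal P$. Each $M\in\mathcal P$ lies in a triangle $M'\to M\to M''$ with $M'\in{}^\perp\mathcal C$ and $M''\in\mathcal C$, and then $M''\in\mathcal C\cap\mathcal P$. Therefore
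$$D_{sg}(Y)\simeq\mathcal C/\langle\mathcal K,\ \mathcal C\cap\mathcal P\rangle.$$

By Lemma 1, every object of $\mathcal C$ is represented by a minimal bounded complex of sums of covers. It lies in $\mathcal P$ exactly when no cover of a sheaf $\mathcal O_{C_i}(-1)$ occurs in this complex. So $\mathcal C\cap\mathcal P=\langle P\rangle$.

By (F2), $\operatorname{RHom}(P,-)$ identifies $\mathcal C/\mathcal K$ with $D^b(\operatorname{mod}A)$, and it sends $P$ to $A$. Hence $D_{sg}(Y)\simeq D_{sg}(A)$.

By (F3) and (F4), it remains to show that $K_0(\operatorname{Coh}Y)\to K_0(\operatorname{mod}R)$ is surjective. Modulo the class of the residue field, rank and divisor class identify $K_0(\operatorname{mod}R)$ with $\mathbb Z\oplus\operatorname{Cl}R$ [Bo, Ch. VII, §4]. The classes of $R$ and of the residue field are in the image. So it suffices to realise every divisor class.

Let $P_i$ be the cover of $\mathcal O_{C_i}(-1)$. Riemann–Roch gives
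$$c_1(P_i)\cdot C_j=-\chi(P_i,\mathcal O_{C_j}(-1))=-\delta_{ij}.$$
By (F5), $\operatorname{Pic}X\to\operatorname{Pic}\widehat X$ is therefore surjective. The map $\operatorname{Pic}\widehat X\to\operatorname{Cl}R$ is surjective because $\widehat X$ is regular. Thus the completions of the sheaves $\pi_*L$, for $L\in\operatorname{Pic}X$, realise all of $\operatorname{Cl}R$. ∎

*Proof of Theorem D(1).* Let $X\to\mathbb P^2$ be a composition of point blow-ups, and let $C^\circ$ be a connected union of exceptional curves. It is negative definite, and every effective divisor $Z$ supported on it has $H^1(\mathcal O_Z)=0$. By Artin's criterion [Ar, Theorem 2.3], it contracts to a rational singularity of a normal projective surface. The complete local rings obtained in this way are exactly those of the sandwiched singularities [Sp, §II.1].

Apply Proposition 4 repeatedly, starting from the empty semibrick on $\mathbb P^2$. It shows that the sheaves $\mathcal O_E(-1)$, for all exceptional curves $E$ of $X\to\mathbb P^2$, form a complete semibrick. (This case recovers the category of [BB].) Proposition 10 now gives $D_{sg}(R)\simeq D_{sg}(A)$. ∎

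Covers are indecomposable. So $A$ is local when $C^\circ$ omits exactly one exceptional curve. We now arrange this for some non-cyclic quotient singularities.

*Proof of Theorem D(2).* The *determinant* of a configuration means the absolute value of the determinant of its intersection matrix.

Take the minimal resolution of the weighted blow-up of the origin of $\mathbb A^2\subset\mathbb P^2$ with weights $(p,q)$. Its exceptional locus over $\mathbb P^2$ is a chain. This chain consists of the curve $N$ of the toric ray $(p,q)$, with a Hirzebruch–Jung chain on each side. These two chains have determinants $p$ and $q$. A nontrivial birational morphism of smooth surfaces is a composition of point blow-ups, so it contracts a (−1)-curve. Hence $N^2=-1$.

Blow up a general point of $N$ to get a curve $E_1$. Then blow up a general point of $E_1$ to get $E_2$, and continue until $E_r$. On the resulting surface,
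$$N^2=E_1^2=\dots=E_{r-1}^2=-2,\qquad E_r^2=-1.$$

Let $C^\circ$ be the union of all exceptional curves except $E_r$. All its self-intersections are at most −2. Its graph is a star with centre $N$ and three arms, of determinants $p$, $q$ and $r$.

By Brieskorn's classification and tautness theorem [Br, §2], a singularity whose minimal resolution is such a star, with $\frac1p+\frac1q+\frac1r>1$, is a quotient singularity. So $R\cong\mathbb C[[x,y]]^\Gamma$ for a finite group $\Gamma\subset GL_2(\mathbb C)$ without pseudo-reflections. The group $\Gamma$ is nonabelian, because an abelian quotient is toric and its minimal resolution is a chain.

By the proof of part (1), $D_{sg}(R)\simeq D_{sg}(A)$. Here $A=\operatorname{End}(P)$ is local, and $P$ is the cover of $\mathcal O_{E_r}(-1)$.

It remains to compute $\dim A$. The sheaf $P$ is torsion, so
$$\dim A=\chi(P,P)=-Z^2,\qquad Z=c_1(P).$$
The divisor $Z$ is the unique exceptional divisor with $Z\cdot E_r=-1$ that is orthogonal to all components of $C^\circ$.

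Before the last $r$ blow-ups, let $Z_0$ be the exceptional divisor with $Z_0\cdot N=-1$ that is orthogonal to the other exceptional curves. The exceptional lattice is unimodular, so Cramer's rule gives $-Z_0^2=pq$. We obtain $Z$ from $Z_0$ by pulling back and adding the new exceptional curve at each of the $r$ blow-ups. Each step lowers the self-intersection by 1. Hence $\dim A=pq+r$. ∎

Up to exchanging $p$ and $q$, the counterexamples are the following.

| $(p,q,r)$ | Type of $\Gamma$ | $\dim A$ |
|---|---|---|
| $(2,q,2)$, with $q\ge3$ odd | dihedral | $2q+2$ |
| $(2,3,3)$ | tetrahedral | 9 |
| $(2,3,4)$, $(3,4,2)$ | octahedral | 10, 14 |
| $(2,3,5)$, $(2,5,3)$, $(3,5,2)$ | icosahedral | 11, 13, 17 |

The smallest has $\dim A=8$. Its resolution graph is a central (−2)-curve meeting three curves of self-intersections $-2,-2,-3$.

## References

- [Ar] M. Artin, *Some numerical criteria for contractability of curves on algebraic surfaces*, Amer. J. Math. 84 (1962).
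- [BB] A. Bodzenta, A. Bondal, *Highest weight categories via pairs of dual exceptional sequences*, arXiv:2601.22004.
- [Bo] N. Bourbaki, *Commutative Algebra*, Chapters 1–7.
- [Br] E. Brieskorn, *Rationale Singularitäten komplexer Flächen*, Invent. Math. 4 (1968).
- [HP] L. Hille, D. Ploog, *Tilting chains of negative curves on rational surfaces*, Nagoya Math. J. 235 (2019). Numbering follows arXiv:1703.09350.
- [KK] M. Kalck, J. Karmazyn, *Noncommutative Knörrer type equivalences via noncommutative resolutions of singularities*, arXiv:1707.02836.
- [KKP] M. Kalck, C. Klapproth, N. Pavic, *Obstructions to semiorthogonal decompositions for singular projective varieties II: Representation theory*, preprint (2024).
- [KKS] J. Karmazyn, A. Kuznetsov, E. Shinder, *Derived categories of singular surfaces*, arXiv:1809.10628.
- [Le] H. Lenzing, *Nilpotente Elemente in Ringen von endlicher globaler Dimension*, Math. Z. 108 (1969).
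- [Li] J. Lipman, *Rational singularities, with applications to algebraic surfaces and unique factorization*, Publ. Math. IHÉS 36 (1969).
- [Mi] J. Miyachi, *Localization of triangulated categories and derived categories*, J. Algebra 141 (1991).
- [O1] D. Orlov, *Projective bundles, monoidal transformations, and derived categories of coherent sheaves*, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992).
- [O2] D. Orlov, *Formal completions and idempotent completions of triangulated categories of singularities*, Adv. Math. 226 (2011).
- [Pi] D. Pirozhkov, *Admissible subcategories supported on curves*, arXiv:2506.16567.
- [Ri] C. M. Ringel, *Representations of K-species and bimodules*, J. Algebra 41 (1976).
- [Sp] M. Spivakovsky, *Sandwiched singularities and desingularization of surfaces by normalized Nash transformations*, Ann. of Math. 131 (1990).
- [Th] R. W. Thomason, *The classification of triangulated subcategories*, Compositio Math. 105 (1997).
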